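# Branched and Labyrinthine Equilibria of the Current-Loop Model for Type-I Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current-loop model of the intermediate state is proved to have fingered equilibria of arbitrarily large size when the magnetic coupling is weak compared with the line tension. The energy attains a minimum among simply connected flux domains, and the minimizing boundary is shown not to touch itself. Its necks, gaps, and radii of curvature are bounded below, and the width of the domain is bounded above, by constant multiples of a single length. This yields a stable elongated domain and, for every $m\ge3$, a domain with $m$ branches that is stable against perturbations of the same symmetry. In a periodic cell at fixed pressure it yields a stable space-filling labyrinth and a stable branched network.

---

Magnetic flux crosses a type-I superconducting film through normal domains, which often take the form of long fingers that branch and wind around one another [1]. Goldstein, Jackson, and Dorsey [2] modeled each domain wall as a current loop with line tension. They integrated the gradient flow of the resulting energy numerically for a single domain, which grew into a tree with three-fold nodes. Such a computation leaves open whether the model has equilibria of this kind. The repulsion between neighboring walls stays finite at contact, so nothing obvious prevents a finger from pinching off.

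Later work treated the linear stability of circles and stripes [3], corrections due to screening [4], and the scaling of the ground-state energy [5]. Stripes are now known to be ground states for Coulomb and Yukawa repulsion [6]. For dipolar repulsion, Kent-Dobias and Bernoff [7] found stable striped and forked domains numerically. Muratov and Simon [8] proved that noncircular minimizers exist once the kernel is weakened at large distances. Bifurcation theory gives nearly round equilibria of the related liquid-drop model [9]. Closest in method to the present work are Refs. [10,11], which minimize liquid-drop energies under a connectedness constraint. Those minimizers belong to a relaxed problem, in which pieces may be joined by threads of zero width, and so they need not be equilibria of the original energy. We know of no existence proof for a large branched equilibrium.

Here we ask: *Does the current-loop energy have smooth, stable equilibria that are fingered and arbitrarily large?* We show that it does at weak coupling. Like Refs. [10,11], we minimize at fixed topology. The main step is to prove that this constraint exerts no force. Three closely spaced walls can always be reconnected to lower the energy without changing the topology, while an isolated pair of close walls lowers the energy by moving apart.

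We measure lengths in units of the film thickness $d$ and energies in units of $H_c^2d/8\pi$. Let $\Omega$ be a normal domain with area $|\Omega|$, perimeter $L$, and indicator function $\chi$. The single-loop energy simulated in Ref. [2] is

$$
{\cal F}=\Delta L+A\Big(\rho+\frac{h^2}{\rho}\Big)-\frac{h^2}{2\pi\rho}\oint\! ds\oint\! ds'\;\hat{\bf t}\cdot\hat{\bf t}'\,\Phi(|{\bf x}-{\bf x}'|), \tag{1}
$$

where $\Phi(q)=\sinh^{-1}(1/q)+q-\sqrt{1+q^2}$. Here $\Delta$ is the wall width, $h$ the reduced applied field, $A$ the area assigned to the loop, and $\rho=|\Omega|/A$. Define

$$
N(q)=\frac1{2\pi}\Big(\frac1q-\frac1{\sqrt{1+q^2}}\Big),\qquad P=\int_\Omega\int_{\Omega^c}N(|{\bf x}-{\bf x}'|). \tag{2}
$$

The kernel $N$ has unit mass and $\nabla^2\Phi=2\pi(N-\delta)$. By the divergence theorem the double contour integral equals $2\pi P$, so

$$
{\cal F}=2hA+A\frac{(\rho-h)^2}{\rho}+\frac{h^2}{\rho}E,\qquad E=\sigma L-P,\qquad \sigma=\frac{\Delta\rho}{h^2}. \tag{3}
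$$

We use (3) also for patterns with several loops, so that mutual and self-inductances have equal weight. At fixed area, $E$ is the energy of a magnetic fluid in a Hele-Shaw cell [12].

Two integrals of the kernel will be needed:

$$
T(R)=\int_{|{\bf z}|>R}N=\sqrt{1+R^2}-R,\qquad \tau(R)=2\int_0^R N(q)\,q^2dq . \tag{4}
$$

Differentiation shows that $q^3N(q)$ increases to $1/4\pi$, and it exceeds $1/8\pi$ at $q=1$. Hence $T(R)\le\min(1,1/2R)$, and $1/4\pi R\le\tau'(R)\le1/2\pi R$ for $R\ge1$. The natural length $\ell$ is defined by $\tau(\ell)=\sigma$. For large $\sigma$ it is $\ell\simeq\frac12e^{2\pi\sigma+1/2}$.

We consider two settings. In the plane, a domain is *admissible* if it is bounded by one simple, piecewise $C^1$ curve and is invariant under rotation by $2\pi/m$. Here $m=1$ (no symmetry) or $m\ge3$, in which case the domain contains the center of rotation. In a periodic square cell of side $D$, a domain is admissible if it is a topological disk with such a boundary. Energies are then counted per cell and include the interaction with all images.

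The symbols $c$ and $C$ denote positive constants that depend only on $m$ and may change from line to line. A pattern is *regular* if its boundary is $C^2$ and a disk of radius $c\ell$ can roll along either side without meeting the boundary elsewhere. It is *stable* if no pattern differing from it on a sufficiently small area has lower energy. The competing patterns must respect the imposed symmetry or period, but may have any finite number of loops. Stability thus includes the nucleation of small bubbles and holes. Our results are as follows.

**(I)** *Let $0<h\le0.9$, and let $\ell$ correspond to $\sigma=\Delta/h$. If $\Delta/h\ge C$ and $hA\ge C\ell^2$, then ${\cal F}$ attains its minimum over admissible planar domains at a regular, stable domain $\Omega$, which is stationary under the gradient flow. It contains no disk of radius $C\ell$, and $c\,hA/\ell\le L\le C\,hA/\ell$. For $m\ge3$ it consists of $m$ congruent branches, joined at a hub of radius less than $C\ell$, each of which reaches a distance $c\sqrt{hA}$ from the center.*

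**(II)** *Let $\sigma\ge C$, $D\ge C\ell$, and $|p|\le c/\ell$. In the periodic cell, the energy $E+p|\Omega|$ at fixed pressure $p$ has two regular, stable equilibria, each bounded by a single loop. In one, the normal phase is simply connected. In the other, it is a connected network of Euler characteristic $-1$ per cell, and hence is branched. In both, neither phase contains a disk of radius $C\ell$, and $cD^2/\ell\le L\le CD^2/\ell$.*

We begin with some exact relations. Let $P_K$ be the integral in (2) with $N$ replaced by a radial kernel $K\ge0$. When $\chi$ is changed to $\chi'$,

$$
P_K(\chi')-P_K(\chi)=\int(\chi'-\chi)\;K*(1-\chi-\chi'). \tag{5}
$$

The modulus of (5) is at most the mass of $K$ times the area changed. Also $P_K=\frac12\int K G$, where $G({\bf z})=\int|\chi({\bf x}+{\bf z})-\chi({\bf x})|\,d{\bf x}$. Since $G\le\oint|{\bf z}\cdot\hat{\bf n}|\,ds$, with $\hat{\bf n}$ the outward normal, the angular average of $G$ is at most $2|{\bf z}|L/\pi$.

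The short-range part of the interaction renormalizes the line tension [7,8]. To make this exact, let $N^r$ be the part of $N$ outside radius $r\ge0$. Then

$$
E=[\sigma-\tau(r)]L+B_r-P_{N^r}, \tag{6}
$$

$$
B_r=-\oint\! ds\oint\! ds'\,\frac{W(q)}{q}(\hat{\bf n}\cdot\hat{\bf e})(\hat{\bf n}'\cdot\hat{\bf e})\ \ge0 . \tag{7}
$$

Here ${\bf x}-{\bf x}'=q\hat{\bf e}$. The weight $W$ vanishes for $q\ge r$, and otherwise

$$
0\le W(q)=\int_q^rN(w)\,w(w-q)\,dw\le\frac1{4\pi}\ln\frac rq .
$$

To derive this, restrict $\chi$ to a line on which it jumps by $\epsilon_i=\pm1$ at points $x_i$. Since $|\chi(x+w)-\chi(x)|$ equals its own square,

$$
\int|\chi(x+w)-\chi(x)|\,dx=\sum_{i,j}\epsilon_i\epsilon_j\,(w-|x_i-x_j|)_+ .
$$

Multiply by $wN(w)$ and integrate over $0<w<r$ and over all lines [13]. By Crofton's formula the diagonal terms give $\tau(r)L$. The lines through two boundary elements have measure $|\hat{\bf n}\cdot\hat{\bf e}||\hat{\bf n}'\cdot\hat{\bf e}|\,ds\,ds'/q$, so the other terms give $-B_r$. The sign of $B_r$ follows from the bound on $G$.

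Three consequences follow. First, $P_{N^r}\le T(r)|\Omega|$, so the choices $r=\ell$ and $r=\ell/2$ give

$$
E\ge-T(\ell)|\Omega|,\qquad E\ge cL-|\Omega|/\ell, \tag{8}
$$

the latter for $\ell\ge2$. Second, for a disk of radius $R\ge\ell\ge1$ we have $|\hat{\bf n}\cdot\hat{\bf e}|=q/2R$ and $B_R\le CR$, so

$$
E({\rm disk})\le-R\,\big[\tfrac12\ln(R/\ell)-C\big]. \tag{9}
$$

Third, under a dilation of the plane, $E(t\Omega)/t=\sigma L-\frac12\int t^3N(t|{\bf z}|)\,G({\bf z})\,d{\bf z}$. The factor $t^3N(t|{\bf z}|)$ increases with $t$, and $\tau(R)-\tau(tR)\to\ln(1/t)/2\pi$ as $R\to\infty$. With the bound on $G$, this gives

$$
E(t\Omega)\le tE(\Omega)+\frac{tL}{2\pi}\,[\ln(1/t)]_+ . \tag{10}
$$

The central statement, valid in both settings, is that a minimizing loop keeps away from itself.

**(III)** *Let $J=E+\psi(|\Omega|)$, where $\psi$ has Lipschitz constant $M\le C_0/\ell$ for a fixed $C_0$. Suppose that $J$ has a minimizing sequence of admissible domains with bounded perimeters and with areas bounded away from zero. If $\sigma$ is large enough (and $D\ge\ell$ in the periodic case), then the infimum is attained by a regular domain. The constants depend only on $m$ and $C_0$.*

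The proof has four steps.

(i) *The limit curve.* We may take the sequence to be smooth, since corners can be rounded at arbitrarily small cost. A smooth simple loop moving with normal velocity $-\kappa$, where $\kappa$ is the curvature, stays smooth and simple until its area, which decreases at the rate $2\pi$, vanishes [14]. This flow preserves symmetry and keeps disjoint loops disjoint. By (5) and $M\le1$, along it

$$
\frac{dJ}{dt}\le-\sigma\oint\kappa^2ds+2\oint|\kappa|\,ds\le-\frac\sigma2\oint\kappa^2ds+\frac{2L}{\sigma}.
$$

If the $j$th domain is within $\varepsilon_j$ of the infimum, run the flow for a time $\varepsilon_j$. At some intermediate time $\oint\kappa^2ds$ is bounded independently of $j$, and $J$ is still within $O(\varepsilon_j)$ of the infimum.

A subsequence of these improved loops, translated if $m=1$, therefore converges in $C^1$ to a closed curve $\gamma$ with square-integrable curvature. This curve may touch itself but cannot cross itself. The indicator functions converge in $L^1$, and $J(\gamma)=\inf J$ when length is counted with multiplicity.

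Deforming the approximating loops along a smooth symmetric vector field ${\bf V}$ keeps them admissible. With $f=N*(1-2\chi)$, which is continuous, the first variation gives

$$
\Big|\oint(\sigma\kappa-f)\,\hat{\bf n}\cdot{\bf V}\,ds\Big|\le M\Big|\oint\hat{\bf n}\cdot{\bf V}\,ds\Big| .
$$

Hence $\oint(\sigma\kappa-f+\mu)\,\hat{\bf n}\cdot{\bf V}\,ds=0$ for some constant $|\mu|\le M$. By averaging over rotations, this holds also for nonsymmetric ${\bf V}$. At almost every point of $\gamma$, the sum of $(\sigma\kappa-f+\mu)\hat{\bf n}$ over the arcs through that point therefore vanishes. These arcs have the same curvature vector almost everywhere, because the second derivatives of two $W^{2,2}$ graphs agree almost everywhere on their coincidence set. Thus

$$
\sigma|\kappa|\le|f|+M\quad\text{almost everywhere}. \tag{11}
$$

(ii) *The curvature is small on the scale of the narrowest gap.* Let $k$ be the essential supremum of $|\kappa|$. Let $b$ be the least distance between two points that are at least $1/k$ apart along $\gamma$, counting points on different periodic images as infinitely far apart along it. Then $0\le b\le1/k$. Put

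$$
\lambda=\max(1,b),\qquad r=b/2,\qquad S=\sigma-\tau(r).
$$

We shall show that $\lambda\ge c\ell$. Suppose instead that $\lambda/\ell$ is small, and write $o(1)$ for quantities that vanish with it. Then

$$
S\ge\frac{\ln(\ell/\lambda)}{4\pi},\qquad T(r)\le\frac1\lambda,\qquad M=\frac{o(1)}\lambda .
$$

If $b>0$, the curve $\gamma$ is simple, and we modify it directly in what follows. If $b=0$, we modify the approximating loops and pass to the limit. This is possible because $B_0=0$ and all other terms of (6) converge.

Within distance $r$ of one of its points, $\gamma$ is a single arc lying outside the two tangent disks of radius $1/k$. On a circle of radius $q<r$ about that point, the contributions of the two phases to $f$ cancel except over a total angle $4\sin^{-1}(kq/2)\le2kq+k^3q^3$. Therefore $|f|\le k[\tau(r)+1]+T(r)$, which also holds trivially for $r=0$. Equation (11) now gives $(S-1)k\le2/\lambda$, and so

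$$
k\lambda\le4/S=o(1). \tag{12}
$$

An arc of length $1/k$ has a chord longer than $0.9/k\gg b$. The pair realizing $b$ is thus an interior minimum of the distance, or a point of tangency if $b=0$. We place it at $(0,0)$ and $(0,b)$ in coordinates $(x,y)$, with both tangents horizontal.

By (12), every arc within a fixed multiple of $\lambda$ of this pair is asymptotically straight on the scale $\lambda$. Arcs cannot cross, so all are graphs over the $x$ axis with slope $o(1)$. For $m\ge3$ the center of rotation is much farther away than $\lambda$, since otherwise an arc would cross its rotated image. The modifications below are repeated at each symmetric image of the pair, and these images are far apart.

Call an arc a *strand* if it crosses the segment $x=0$, $|y|<80\lambda$. Every point of $\gamma$ within $40\lambda$ of $(0,0)$ lies on a strand. Different strands are at least $b$ apart, since an arc of length $1/k$ that starts almost horizontally remains a single graph.

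(iii) *There are only two strands.* Otherwise choose three consecutive ones, $u_1\le u_2\le u_3$. On $|x|\le X=200\lambda$ they lie within $X$ of each other. On this interval delete all of strand 2, the left half of strand 1, and the right half of strand 3. Insert three vertical segments, joining 1 to 2 at $x=-X$, 3 to 1 at $x=0$, and 2 to 3 at $x=X$.

Either this reconnection or its mirror image leaves a single loop. The strands alternate in direction, so we may traverse the loop with 1 and 3 running from left to right. Denote their ends by $i_-$ and $i_+$. If they are met in the order 1, 2, 3, the rest of the loop joins $1_+$ to $2_+$, $2_-$ to $3_-$, and $3_+$ to $1_-$. The new curve is then the single cycle $1_-2_-3_-1_+2_+3_+$. For the order 1, 3, 2, the mirror image gives the cycle $1_+2_+3_+1_-2_-3_-$.

For $m\ge3$ we apply this argument in the quotient of the plane by the rotation. The center stays inside the domain, so the new loop lifts to a single curve. In the periodic cell, the operation cuts one band out of $\Omega$ and adds another. This preserves the Euler characteristic, so $\Omega$ remains a disk.

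The operation removes a length of at least $4X$, adds at most $3X$, and changes an area of at most $2X^2$. Two kinds of pairs contribute to the change in $B_r$. Pairs on one strand have $|\hat{\bf n}\cdot\hat{\bf e}|\le Ckq$ and contribute $O(k^2r^2X)$. Pairs formed by a vertical segment and one of the three strands contribute $O(r)$, because these arcs are almost perpendicular and $q^{-1}\ln(r/q)$ has integral $2\pi r$ over a disk of radius $r$. By (5) and (6), the energy per image changes by

$$
\delta J\le-SX+CX+2X^2[T(r)+M]\le-(S-C)X<0 ,
$$

which contradicts minimality.

(iv) *Two strands repel.* Call them $u_1\le u_2$. Their gap $g=u_2-u_1$ has its minimum $b$ at $x=0$. Since (5) is unchanged when the phases are exchanged, we may suppose that $\chi=1$ between them. Replace them by $u_1-\eta\varphi$ and $u_2+\eta\varphi$, where

$$
\varphi(x)=(\lambda-|x|)_+,\qquad\eta=S^{-3/2}.
$$

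Their slopes are $O(k\lambda)$ on $|x|\le\lambda$, so expansion of the arclength gives

$$
\delta L\le\eta\,[2g(0)-g(\lambda)-g(-\lambda)]+C\eta k^3\lambda^4+2\eta^2\lambda .
$$

The bracket is not positive, and (12) yields $S\,\delta L\le C\lambda/S^2$.

Only pairs on the same strand enter $B_r$. For these, $|\hat{\bf n}\cdot\hat{\bf e}|\le C(kq+\eta)$, and the term $\eta$ is present only if the pair straddles a corner of $\varphi$. Hence $\delta B_r\le C(k^2\lambda^3+\eta^2\lambda)\le C\lambda/S^2$.

It remains to evaluate (5), with $K=N^r$, on the added area $2\eta\lambda^2$. Suppose first that $\chi$ and $\chi'$ were both the flat layer $0<y<b$. On either face of that layer, $N^r*(1-\chi-\chi')$ would equal twice the mass of $N$ in a half-plane at distance $b$. That half-plane contains a third of every circle of radius greater than $2b$, so the value would be at least $\frac23T(2b)\ge2/15\lambda$.

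The actual configuration differs from the flat one in two places. The region beyond distance $37\lambda$ changes the value by at most $2T(37\lambda)\le1/37\lambda$. Closer in, the difference is confined to horizontal strips of width $o(\lambda)$. These contribute $o(1)/\lambda$, because $\lambda^3N^r(\lambda|{\bf z}|)$ is bounded by the fixed integrable function $C/[|{\bf z}|(1+|{\bf z}|^2)]$. The convolution therefore exceeds $1/10\lambda$ on the added area, and

$$
\delta J\le\frac{C\lambda}{S^2}-2\eta\lambda^2\Big(\frac1{10\lambda}-M\Big)\le\lambda\Big(\frac C{S^2}-\frac1{6S^{3/2}}\Big)<0 .
$$

This contradiction shows that $\lambda\ge c\ell$. For large $\ell$ it follows that $b\ge c\ell$ and $k\le1/b$. The curve $\gamma$ is therefore simple, and tangent disks of radius $b/2$ meet it nowhere else. It satisfies $\sigma\kappa=f-\mu$ with $f$ continuous, so it is $C^2$. This proves (III).

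To apply (III) in the plane, let $e(a)$ be the infimum of $E$ over admissible domains of area $a$. For $a\ge C\ell^2$, Eq. (9) gives $e(a)<0$. Dilating any admissible $\Omega$ to area $a$ and using (10), we find

$$
E(\Omega)\ge
\begin{cases}
e(a)\sqrt{|\Omega|/a}, & |\Omega|\le a,\\[2pt]
e(a)-C_1(|\Omega|-a)/\ell, & |\Omega|\ge a,
\end{cases} \tag{13}
$$

with an absolute constant $C_1$. The second line is trivial if $E>0$. Otherwise it follows from $t\ln(1/t)\le1-t$ and the bound $|E|+L\le C|\Omega|/\ell$ implied by (8).

Take $\psi=2C_1(|\Omega|-a)_+/\ell$. By (13), $\inf J=e(a)$ and every minimizing sequence has $|\Omega|\to a$. By (8), its perimeters are bounded. Statement (III) therefore gives a regular minimizer of $E$ at fixed area $a$.

Flux conservation is restored by minimizing over $a$. Put $\sigma_0=\Delta/h$ and $v=\rho/h$. A disk of area $hA$ has ${\cal F}<2hA$. By (3) and (8), every domain with this property satisfies

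$$
(v-1)^2/v<T(\ell_v),\qquad\text{where}\quad\tau(\ell_v)=v\sigma_0 .
$$

Since $T\le1$, we have $\frac13<v<3$. Then $\ell_v\ge ce^{2\pi\sigma_0/3}$, which improves the bound to $|v-1|\le Ce^{-\sigma_0}$. In particular $\rho<1$, and $\ell_v$ is within a factor of 2 of $\ell$.

Along a minimizing sequence for ${\cal F}$, the perimeters are bounded by (8), and we may assume that $\rho$ converges. By (13), the fixed-area minimizer at the limiting values of $\rho$ and $\sigma$ then minimizes ${\cal F}$. The force on its boundary is symmetric and does no work under any symmetric displacement, so it vanishes. The domain is thus stationary under the gradient flow.

In the periodic cell we take $\psi=p|\Omega|$. A disk of radius $R$ gains at most $\pi R^2T(R)\le\pi R/2$ in energy from its images. For $R$ a large multiple of $\ell$ and $|p|\le c/\ell$, Eq. (9) then gives $\inf J<0$. By (8), a minimizing sequence has areas bounded below and $L\le CD^2/\ell$, so (III) applies. Exchanging the phases and reversing $p$ gives the network.

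Next we bound the width by cutting out a disk, as was done in Ref. [8] without a topological constraint. By (9), fix $R=C\ell$ so that a disk $U$ of this radius has $E(U)\le-16R$. Suppose $\Omega$ contains a disk whose radius is a large multiple of $R$, and slide it until it touches the boundary at a point ${\bf x}_0$. For $m\ge3$ we slide it radially outward. Then ${\bf x}_0$ lies on its leading half, and hence far from the center.

Place $U$ inside the large disk and tangent to it at ${\bf x}_0$, and remove $U$ and its images from $\Omega$. The images are at least $R$ apart. An arbitrarily short channel at ${\bf x}_0$ makes the result admissible. The energy per image changes by at most

$$
E(U)+2\int_U\int_{\Omega^c}N+\pi R^2T(R). \tag{14}
$$

A point of $U$ at depth $w$ below the tangent at ${\bf x}_0$ is at least $w/2$ from $\Omega^c$. The double integral is therefore at most $\int_Uw^{-1}=2\pi R$, and (14) is less than $-\frac32R$. In the plane $\psi$ does not increase, and in the periodic cell it changes by at most $|p|\pi R^2\le R$. This contradicts minimality. In the periodic cell the same argument applies to the other phase.

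Every point of $\Omega$, and in the periodic case every point of the cell, thus lies within $C\ell$ of the loop. This neighborhood has area at most $C\ell L+C\ell^2$, which gives the lower bounds on $L$. The upper bounds come from (8).

For $m\ge3$, a boundary point nearest the center lies within $C\ell$ of it. The radii to this point and its images cut $\Omega$ into $m$ congruent branches. One of them must reach a distance $\sqrt{|\Omega|/\pi}$ from the center, and so all do.

Finally we prove stability, in the sense used in Ref. [15]. Suppose patterns $\Omega_j$ of lower energy converge in $L^1$ to one of our minimizers $\Omega$. Apart from the length term, the energy is Lipschitz in the area changed, so $\limsup L_j\le L$. Choose a compactly supported $C^1$ field $\boldsymbol\xi$ that equals $\hat{\bf n}$ on $\partial\Omega$ and has $|\boldsymbol\xi|<1$ elsewhere. Then

$$
0\le\oint_{\partial\Omega_j}(1-\boldsymbol\xi\cdot\hat{\bf n})\,ds=L_j-\int_{\Omega_j}\nabla\cdot\boldsymbol\xi\ \longrightarrow\ 0 . \tag{15}
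$$

A loop of small length $l$ encloses an area of at most $l^2/4\pi$. If $l$ is below some $l_0$, the divergence theorem gives $|\oint\boldsymbol\xi\cdot\hat{\bf n}\,ds|\le l/2$. By (15), the total length $\varepsilon_j$ of such short loops tends to zero.

The remaining loops are bounded in number. Parametrized at constant speed, they converge uniformly along a subsequence. By (15), each limit runs along $\partial\Omega$ in the positive direction, and so has length at least $L$. Since $L_j\to L$, there is exactly one long loop for large $j$, and it bounds an admissible domain close to $\Omega$.

Erasing the short loops saves an energy proportional to $\varepsilon_j$ and costs $O(\varepsilon_j^2)$. We would thus obtain an admissible domain with lower energy than the minimizer, which is impossible. This completes the proofs of (I) and (II).

The constants are independent of $\ell/d$ and of the size of the pattern, so the fingers keep a width of order $\ell$ however long they become. The fixed-area result applies without change to magnetic fluids. Statement (II) exhibits two stable states of different topology at the same parameter values, which is a precise form of the history dependence discussed in Ref. [2].

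These results have several limits. They require weak coupling, $\Delta\ge Chd$ in physical units, with a constant we have not evaluated, and they inherit the model's neglect of screening [4]. The periodic states are obtained at fixed pressure rather than fixed flux. The planar branched domains are stable only against symmetric perturbations. That restriction is probably necessary, since the three-armed shape computed in Ref. [7] decays by the slow retraction of an arm. The network in (II) is stable against all sufficiently small perturbations with the period of the cell. We have not shown that the flow from a perturbed circle reaches these equilibria. To do so one would need a dynamical substitute for the reconnection in step (iii).

---

[1] R. P. Huebener, *Magnetic Flux Structures in Superconductors* (Springer, 1979).

[2] R. E. Goldstein, D. P. Jackson, and A. T. Dorsey, Phys. Rev. Lett. **76**, 3818 (1996). Our Eq. (1) is the single-loop case of Eq. (7) of the November 1994 preprint, arXiv:cond-mat/9411007.

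[3] A. T. Dorsey and R. E. Goldstein, Phys. Rev. B **57**, 3058 (1998).

[4] A. Cebers, C. Gourdon, V. Jeudy, and T. Okada, Phys. Rev. B **72**, 014513 (2005).

[5] R. Choksi, S. Conti, R. V. Kohn, and F. Otto, Commun. Pure Appl. Math. **61**, 595 (2008).

[6] D. Reggiani, arXiv:2610.08485.

[7] J. Kent-Dobias and A. J. Bernoff, Phys. Rev. E **91**, 032919 (2015).

[8] C. B. Muratov and T. M. Simon, Commun. Math. Phys. **372**, 1059 (2019). This paper also uses the localization of the dipolar force to bound the curvature, as we do in step (ii).

[9] R. L. Frank, arXiv:1903.04344.

[10] F. Dayrens, S. Masnou, M. Novaga, and M. Pozzetta, arXiv:1906.09814.

[11] P. Dondl, M. Novaga, S. Wojtowytsch, and S. Wolff-Vorbeck, arXiv:2007.00136.

[12] S. A. Langer, R. E. Goldstein, and D. P. Jackson, Phys. Rev. A **46**, 4894 (1992).

[13] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976). Slicing by lines has been applied to isotropic competing interactions by S. Daneri and E. Runa, "A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions" (2024).

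[14] M. Gage and R. S. Hamilton, J. Differential Geom. **23**, 69 (1986); M. A. Grayson, *ibid.* **26**, 285 (1987).

[15] E. Acerbi, N. Fusco, and M. Morini, Commun. Math. Phys. **322**, 515 (2013).
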